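\documentclass[oneside,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact long-time kinetics of three-species annihilation on small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time kinetics of the reaction $A+B+C\to0$ on a two-dimensional small-world network. The three species start in equal numbers and have arbitrary positive diffusion constants. For every link probability $p>0$ we prove that the particle density decays as $(2\kappa t)^{-1/2}$ and the global reaction rate as $(8\kappa)^{-1/2}t^{-3/2}$, where $\kappa$ is given by a formula involving three random walks. This corrects the exponent $-0.50$ reported for the rate from simulations. In the limit of large networks the rate has an asymptotic expansion to all orders in the density, and the initial state survives only as a shift of time. On a network of $N$ sites the leading laws hold throughout $1\ll t\ll N^2$. The limit distribution of the extinction time is also found, and its mean is asymptotically $\zeta(3)N^2/\kappa$.
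\end{abstract}

\maketitle

\section{Introduction}

Density fluctuations can invalidate the classical rate equation of a diffusion-controlled reaction. Ovchinnikov and Zeldovich~\cite{OZ} and Toussaint and Wilczek~\cite{TW} found that the reactants of $A+B\to0$ segregate on low-dimensional lattices, and Bramson and Lebowitz~\cite{BL} proved the resulting decay laws. Kang and Redner~\cite{KR} extended the scaling arguments to reactions among more particles. Ternary reactions with initially separated reactants were later treated by Yen {\it et al.}~\cite{Yen} and by Kim {\it et al.}~\cite{KCK}.

On complex networks, binary reactions were simulated by Gallos and Argyrakis~\cite{GA}, and degree-dependent mean-field theories were developed by Catanzaro {\it et al.}~\cite{Cat} and Baronchelli {\it et al.}~\cite{Bar}. Kim, Chang, Yum, Choi and Odagaki~\cite{Kim} simulated $A+B+C\to0$ on a square lattice with added random links. For link probabilities from $0.2$ to $0.8$ they reported a global reaction rate with exponent $0.66$ at early times and $-0.50$ at long times.

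The closest rigorous results concern binary reactions. Van den Berg and Kesten~\cite{BK} obtained the density of coalescing walks on high-dimensional lattices by looking back over a time that is long, yet short compared with the age of the system. Hermon {\it et al.}~\cite{HLYZ} found the leading term of that density on transient transitive graphs and on random graphs of bounded degree, and Oliveira~\cite{Oli} found the limit law of the coalescence time. For two species, Haslegrave and Keevash~\cite{HK} determined the extinction time on strong regular expanders up to constant factors. They identified a sudden collapse of the population as a main obstacle to lower bounds. The three-species process lacks the duality and monotonicity of coalescing walks. Moreover, the small-world network has neither bounded degrees nor a uniform spectral gap.

In this paper we obtain the exact long-time exponent and amplitude of the three-species process on the small-world network. We then go beyond the leading order and prove that the global reaction rate is, to all orders, a power series in the density with coefficients independent of the initial state. A closure of this form is what Bogoliubov~\cite{Bog} postulated in kinetic theory. To our knowledge, neither the leading law nor the expansion has been proved before for this reaction on a sparse network. In Section~II we define the model and derive the basic estimates. The final section contains the two theorems, their proofs and concluding remarks.

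\section{Reaction-diffusion system of three species}

The deterministic rate equation used in Ref.~\cite{Kim} is
\begin{equation}
\partial_tA=D_A\nabla^2A-KABC,
\label{rate}
\end{equation}
with similar equations for $B$ and $C$. We study the particle system that underlies it, without any mean-field approximation.

The network is that of Newman and Watts~\cite{NW}. Take the periodic $L\times L$ lattice, with $N=L^2$ sites. For each of its $2N$ bonds, independently with probability $p\in(0,1]$, add one link between two independent uniformly chosen sites. Let $d_x$ be the degree of $x$, with loops counted twice, and let $\langle\cdot\rangle$ denote the average over sites. Put $m_x=d_x/\langle d\rangle$ and $\pi_x=m_x/N$. The infinite small world $G_\infty$ starts from a copy of $\mathbb Z^2$ with origin $o$. Every site receives a Poisson number of new links with mean $4p$. Each of them leads to a fresh copy of $\mathbb Z^2$, whose sites are treated in the same way. There we put $m_o=d_o/(4+4p)$.

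A particle of species $i$ jumps at rate $D_i>0$ along a uniformly chosen link. Every triple $ABC$ on a common site disappears at rate $K\in(0,\infty)$. Two particles on one site do not bind. Initially each species has the same number of particles, at least $N/M$, where $M$ is a constant. They are placed independently, with arbitrary distributions such that the mean occupation of every site is at most $M$. This includes uniform random placement and every deterministic placement with at most $M$ particles per site, for instance separated reactants.

Let $A_t(x),B_t(x),C_t(x)$ be the occupation numbers and $n_t$ the number of particles of each species. The particle density and the global reaction rate per site are defined by
\begin{equation}
X_t=n_t/N,\qquad \Lambda_t=K\langle A_tB_tC_t\rangle,\qquad
\rho_N=\E X_t,\qquad R_N=\E\Lambda_t=-\rho_N'.
\end{equation}
Here $\E$ averages over the process on a fixed network.

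Positive constants $C,c$ may change from line to line. They depend on $p,K,D_i,M$ and on the indices $k,q,J$ used below, but not on $N$ or on time. We write $\delta(T)$ for any function of the form $C\exp(-cT^{1/7})$, and $O^*(t^{-a})$ for a quantity bounded by $Ct^{-a}\ln^Ct$ at large $t$. If $T\ge c\ln^8t$, then $\delta(T)$ is smaller than every power of $1/t$.

\medskip\noindent{\it Mixing on the network.}
Let $\Delta$ be the generator of the walk with unit jump rate. It is reversible with respect to $\pi$, and $\|\cdot\|_q$ denotes the norm of $L^q(\pi)$. The next proof uses a decomposition into connected blocks, as in Ref.~\cite{KRS}, and a weak Poincar\'e inequality in the sense of Ref.~\cite{RW}.

\begin{lemma}\label{net}
As $N\to\infty$, the empirical distribution of the neighborhoods of any fixed radius converges in probability to the distribution of the neighborhood of $o$ in $G_\infty$. With probability tending to one, $\langle e^{2d}\rangle\le C$ and
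\begin{equation}
\|e^{s\Delta}f-\pi(f)\|_2\le\delta(s)\qquad\text{for all }s\ge0,\ |f|\le1 .
\label{mix}
\end{equation}
\end{lemma}

\begin{proof}
Explore the neighborhoods of two uniformly chosen sites. The numbers of random links met at successive sites are asymptotically independent Poisson variables. Their other ends are uniform, so with probability tending to one they lie far from everything already explored. The two neighborhoods therefore converge to independent copies of the neighborhood of $o$, and Chebyshev's inequality gives the first claim. Since $\langle e^{4d}\rangle$ has bounded expectation, $\langle e^{2d}\rangle$ also converges in probability to a finite constant.

For an integer $\ell$ with $\ell_0\le\ell\le L$, cut the lattice into $b$ boxes with sides between $\ell$ and $2\ell$. Choose a family of $a\ge e^{-\ell}b$ boxes and a second family of at most $a$ boxes, such that the remaining boxes hold at least $N/4$ sites. The number of random links from the first family to the remaining boxes is binomial with mean at least $p\ell^2a$. If $p\ell_0^2\ge2$, it is below $a$ with probability at most $e^{-p\ell^2a/8}$, by the Chernoff bound. There are at most $(eb/a)^{2a}\le e^{2(\ell+1)a}$ choices of the families. For large $\ell_0=\ell_0(p)$ the product of these bounds is at most $e^{-\ell a}$. Its sum over all admissible $\ell$ and $a$ tends to zero by dominated convergence. We may thus assume that there are always at least $a$ such links.

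Let $\Sigma$ be a set of at most $N/2$ sites, and let $|\partial\Sigma|$ be the number of links leaving it. Suppose that it contains $a$ boxes and splits $w$ boxes, so that $w\le|\partial\Sigma|$. If $a>8w$, the boxes disjoint from $\Sigma$ hold at least $N/2-4\ell^2w\ge N/4$ sites. Hence $a\le8|\partial\Sigma|+e^{-\ell}b$ in all cases, and
\begin{equation}
|\Sigma|\le4\ell^2(a+w)\le36\ell^2|\partial\Sigma|+4e^{-\ell}N .
\label{iso}
\end{equation}
For $\ell>L$ the final bound holds because the network is connected.

Let $|f|\le1$, let $f_0$ be a median of its $N$ values, and put $v=\pi((f-f_0)^2)$ and $\mathcal E=-\pi(f\Delta f)$. Integrate Eq.~(\ref{iso}) over the positive and negative level sets of $(f-f_0)|f-f_0|$ and apply the Cauchy--Schwarz inequality. This gives $\langle(f-f_0)^2\rangle\le C\ell^2\sqrt{\mathcal Ev}+Ce^{-\ell}$. Separating the sites with $d_x>\ell$, we also have $v\le\ell\langle(f-f_0)^2\rangle+Ce^{-\ell}$. Thus
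\[
{\rm Var}_\pi f\le v\le C\ell^6\mathcal E+C\ell e^{-\ell}.
\]
Along the heat flow the variance has derivative $-2\mathcal E$. At time $s$ it is therefore at most $e^{-cs/\ell^6}+C\ell e^{-\ell}$. Take $\ell=\max(\ell_0,\lceil s^{1/7}\rceil)$.
\end{proof}

From now on we fix a sequence of networks that has the convergence and the bounds of Lemma~\ref{net}, and we call it {\it typical}. Then $m_x\ge c$ and all moments of $m$ are bounded. Two consequences of Eq.~(\ref{mix}) are needed. For $2\le q<\infty$,
\begin{equation}
\|e^{s\Delta}f-\pi(f)\|_q\le\delta(s)\|f\|_{2q},\qquad \|h_s\|_q\le\delta(s),
\label{mixq}
\end{equation}
where $h_s(x)=\max_y|e^{s\Delta}(x,y)-\pi_y|\le1$. For the first, normalize $\|f\|_{2q}=1$ and split $f$ at the level $|f|=\lambda$. The large part contributes at most $2/\lambda$ and the bounded part at most $2\lambda\delta^{2/q}$. Choose $\lambda=\delta^{-1/q}$. For the second, average the square of Eq.~(\ref{mix}) over independent random signs $f(y)$. This gives $\sum_{x,y}\pi_x(e^{s\Delta}(x,y)-\pi_y)^2\le\delta(s)$.

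\medskip\noindent{\it Correlation functions.}
Give each particle an independent path for all time, and each triple $ABC$ a Poisson clock that runs at rate $K$ while its members are together. A ring removes the triple if all three are alive. Let $\xi_t(x)$ count all particles at $x$, alive or dead. It is a sum of independent indicators with mean at most $Cm_x$, so
\begin{equation}
\E\langle e^{c\xi_t}\rangle\le C .
\label{tail}
\end{equation}
The {\it free continuation from time $s$} consists of the particles alive at $s$, followed without further removals. Its value of $K\langle ABC\rangle$ at time $t$ is denoted by $\tilde\Lambda_t$. Given the history up to $s$, its mean occupation by species $i$ at time $s+T$ is $m_xu_i(x)$. Here $u_A=e^{TD_A\Delta}(A_s/m)$, and similarly for $B$ and $C$. Since $\pi(u_i)=X_s$, Eqs.~(\ref{mixq}) and (\ref{tail}) give
\begin{equation}
\E\|u_i-X_s\|_q^q\le\delta(T).
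\label{flat}
\end{equation}

Let $\sigma=\sigma_1\cdots\sigma_k$ be a word in the letters $A,B,C$. Define $F_t^\sigma(x_1,\dots,x_k)$ as the mean number of ordered $k$-tuples of distinct living particles with these species and positions, divided by $m_{x_1}\cdots m_{x_k}$. Independence of the paths gives $F_t^\sigma\le C$. We usually omit $\sigma$. If $W$ is determined by the history up to $s$ and $|W|\le1$, then $F_t^W$, for $t\ge s$, is defined with the factor $W$ inside the expectation. Clearly $|F_t^W|\le F_t$.

A tuple is destroyed by a reaction involving three, two or one of its members. Hence both $F$ and $F^W$ obey the exact hierarchy
\begin{align}
\partial_tF^\sigma&=\Big(\sum_iD_{\sigma_i}\Delta_i-KU\Big)F^\sigma-(QF)^\sigma,\label{hier}\\
(QF)^\sigma({\bf x})&=K\!\!\sum_{i<j,\ \sigma_i\ne\sigma_j}\!\!m_{x_i}\one_{x_i=x_j}F^{\sigma\tau}({\bf x},x_i)
+K\sum_im_{x_i}^2F^{\sigma\tau\tau'}({\bf x},x_i,x_i).\nonumber
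\end{align}
Here $U({\bf x})$ counts the triples $ABC$ of the tuple that occupy a common site, and $\tau,\tau'$ are the species that complete a triple. We call the two sums $Q_1F$ and $Q_2F$. Let $P_t$ be the semigroup of the $k$ independent walks, and let $S_t$ be the same semigroup with killing rate $KU$. Then
\begin{equation}
F_t=S_{2T}F_{t-2T}-\int_0^{2T}S_r\,QF_{t-r}\,dr .
\label{duh}
\end{equation}
The global reaction rate is $R_N=\Gamma(F^{ABC})$, where $\Gamma(F)=K\langle m_x^3F(x,x,x)\rangle$.

We need a norm that controls the values on diagonals. For a function of $k$ sites put
\[
\|F\|_q=\sup_\nu\|F\|_{L^q(\nu)},
\]
where $\nu$ runs over all probability measures on $k$-tuples whose $k$ marginals equal $\pi$. This class of measures is preserved by $P_t$ and by duplicating a coordinate. Therefore $P_t$ and $S_t$ are contractions. H\"older's inequality gives $|\Gamma(F)|\le C\|F\|_2$, and it bounds $\|QF\|_q$ by $C$ times the $2q$-norms of the functions with $k+1$ and $k+2$ arguments.

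\begin{lemma}\label{forget}
For every word of length $k$ and all $s,T\ge0$,
\begin{align}
\|F_{s+T}\|_q\le\|P_TF_s\|_q&\le\E X_s^k+\delta(T),\label{fa}\\
\|P_TF_s^W-\E[WX_s^k]\|_q&\le\delta(T)+C/N,\label{fb}\\
\|P_TU\|_q&\le\delta(T)+C/N^2,\label{fc}\\
\|S_{2T}F_s^W-S_TP_TF_s^W\|_q&\le\big(\delta(T)+C\sqrt T/N\big)\|F_s\|_{2q}.\label{fd}
\end{align}
For $\sigma=ABC$ the term $C/N$ in Eq.~(\ref{fb}) is absent.
\end{lemma}

\begin{proof}
$P_TF_s$ is the correlation function of the free continuation. Given the history up to $s$, it equals $\prod_lu_{\sigma_l}(x_l)$ minus the terms in which some particle is used twice. By Eq.~(\ref{flat}) and H\"older's inequality, the product may be replaced by $X_s^k$ with error $\delta(T)$. This proves Eq.~(\ref{fa}), and Eq.~(\ref{fb}) for $ABC$, where no particle can be used twice.

In general, reversibility gives $e^{v\Delta}(z,x)/m_x=e^{v\Delta}(x,z)/m_z\le1/N+Ch_v(x)$. The terms that use the same particle in places $i$ and $j$ therefore sum to at most $(1/N+Ch_v(x_j))\prod_{l\ne j}u_{\sigma_l}(x_l)$, with $v=D_{\sigma_j}T$. Equation~(\ref{fb}) follows from Eq.~(\ref{mixq}).

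For Eq.~(\ref{fc}), write the probability that three walks are together as a sum over the common site $y$. Bound two of the three kernels by $\pi_y+h$. The term with $\pi_y^2$ has norm at most $N^{-2}\|m^2\|_q$, and the others have norm at most $\delta(T)$.

Finally, by the Feynman--Kac formula, the difference in Eq.~(\ref{fd}) is bounded by an expectation over $k$ walks. The integrand is $F_s$, evaluated at their positions at time $2T$, times $1-\exp(-K\int_T^{2T}U)$. Since $(1-e^{-a})^2\le a$, this expectation is at most $(K\int_T^{2T}P_rU\,dr)^{1/2}(P_{2T}F_s^2)^{1/2}$. Now use Eq.~(\ref{fc}).
\end{proof}

\medskip\noindent{\it Bounds on the density.}

\begin{lemma}\label{upper}
Uniformly in $N$, we have $\E X_t^k=O^*(t^{-k/2})$, and $\|F_t\|_q=O^*(t^{-k/2})$ for words of length $k$.
\end{lemma}

\begin{proof}
Put $Y_k(s)=\E X_s^k$ and $T=\ln^8t$. Consider the free continuation from $s$ at a time $v\in[s+T,s+2T]$. On a site with $\xi_v\le T$, each particle that has died since $s$ belongs to at most $T^2$ triples. Hence
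\[
\tilde\Lambda_v\le\Lambda_v+3KT^2(X_s-X_{s+2T})+K\langle\xi_v^3\one_{\xi_v>T}\rangle .
\]
Multiply by $X_s^{k-1}\le M^{k-1}$, take expectations and integrate over $v$. By Eq.~(\ref{fb}) and $\langle m^3\rangle\ge1$, the left side is at least $KTY_{k+2}(s)-\delta(T)$. The integral of $\Lambda_v$ contributes at most $\E[X_s^{k-1}(X_s-X_{s+2T})]$, and the last term contributes $\delta(T)$ by Eq.~(\ref{tail}). Since $x^{k-1}(x-y)\le x^k-y^k$ for $0\le y\le x$, Jensen's inequality gives
\[
Y_k(s)-Y_k(s+2T)\ge cT^{-2}Y_k(s)^{1+2/k}-\delta(T).
\]
If $Y_k(t)\le t^{-k/2}$, we are done. Otherwise $\delta(T)$ is at most half of the preceding term for all $s\le t$. Each step of length $2T$ then raises $Y_k^{-2/k}$ by at least $cT^{-2}$, so $Y_k(t)\le C(T^3/t)^{k/2}$. The bound on $F_t$ follows from Eq.~(\ref{fa}).
\end{proof}

\begin{lemma}\label{conc}
${\rm Var}\,X_t\le Ce^{Ct}/N$.
\end{lemma}

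\begin{proof}
Couple two copies of the process so that jumps and reactions occur together whenever possible. Let $\alpha_x,\beta_x,\gamma_x$ be the differences of their three occupation numbers at $x$, and put
\[
H=\sum_x\big[\max(\alpha_x,\beta_x,\gamma_x,0)-\min(\alpha_x,\beta_x,\gamma_x,0)\big].
\]
A reaction in the first copy alone requires one of the three differences to be positive. It lowers the maximum by one and the minimum by at most one, so it does not increase $H$. The same holds for the second copy. There are at most $3H$ unmatched particles, and a jump of one of them raises $H$ by at most $2$. Thus $\E H_t\le e^{Ct}H_0$.

The numbers of $A$ particles in the two copies differ by at most $H$. Therefore one jump, one reaction or the change of one initial position alters the conditional expectation of $n_t$ by at most $2e^{Ct}$. The expected number of jumps and reactions up to time $t$ is at most $CN(1+t)$. Orthogonality of martingale increments, with the Efron--Stein inequality for the initial positions, gives ${\rm Var}\,n_t\le CNe^{Ct}$.
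\end{proof}

By Eq.~(\ref{hier}), $|R_N'|\le C$. Every subsequence of networks and initial states therefore has a further subsequence along which $\rho_N\to\rho$ and $R_N\to R=-\rho'$, locally uniformly in time. We call $\rho$ a {\it limit density}. Lemma~\ref{conc} shows that $\E X_t^k\to\rho(t)^k$. The next lemma excludes a collapse of the density.

\begin{lemma}\label{lower}
Every limit density satisfies $\rho(t)\ge ct^{-1/2}$ for $t\ge1$.
\end{lemma}

\begin{proof}
We first prove the crude bound
\begin{equation}
\rho(t)\ge\exp(-C\ln^9t)\qquad\text{for large }t .
\label{crude}
\end{equation}
Put $r=t^{-1/2}$. If $\rho(t)\ge r$, there is nothing to prove. Otherwise choose $s<t$ with $\rho(s)=r$. An $A$ particle alive at $s$ survives until $t$ if no triple of the free continuation containing it rings. Given the paths, this has probability $e^{-I}$, and the sum of $I$ over these particles is $N\int_s^t\tilde\Lambda_v\,dv$. Jensen's inequality gives
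\[
\rho_N(t)\ge\rho_N(s)\exp\Big(-\frac1{\rho_N(s)}\int_s^t\E\tilde\Lambda_v\,dv\Big).
\]
As $N\to\infty$ we have two bounds on $\E\tilde\Lambda_{s+w}$. Equation~(\ref{fa}) gives $Cr^3+\delta(w)$. Separating the sites with $\xi>\lambda$ gives $K\lambda^2r+Ce^{-c\lambda}$, which is at most $Cr\ln^2t$ for $\lambda=C\ln t$. Use the second bound for $w\le C\ln^7t$ and the first for larger $w$. As $r^2t=1$, the exponent is at most $C\ln^9t$ in absolute value. This proves Eq.~(\ref{crude}).

Now take $T=\ln^{70}t$, so that $\delta(T)\le\rho(t)^3$ for large $t$. Equation~(\ref{fa}) yields
\begin{equation}
R(v)\le C\rho(v-T)^3\qquad(T\le v\le t).
\label{delay}
\end{equation}
Put $i_*=\lceil\ln^{10}t\rceil$ and $r_i=\rho(t-(i_*-i)T)$ for $0\le i\le i_*$. Then $r_i-r_{i+1}\le CTr_{i-1}^3$, and $Tr_i^2$ is uniformly small by Lemma~\ref{upper}. Consequently $r_{i-1}\le2r_i$ implies $r_i\le2r_{i+1}$. The inequality $r_{i-1}\le2r_i$ holds for at least one $i$, since otherwise $\rho(t)\le2^{-i_*}M$, contradicting Eq.~(\ref{crude}). It therefore holds for $i=i_*$, that is, $\rho(t-T)\le2\rho(t)$. Equation~(\ref{delay}) now gives $R(t)\le C\rho(t)^3$ for all large $t$. Thus $(\rho^{-2})'\le C$, and the lemma follows.
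\end{proof}

\section{Analytical results and concluding remarks}

Start three independent walks with jump rates $D_A,D_B,D_C$ at the origin of $G_\infty$. Let $\vartheta$ be the total time during which all three occupy a common site. The effective reaction constant is
\begin{equation}
\kappa=K\,\E_\infty\big[m_o^3\,e^{-K\vartheta}\big],
\label{kappa}
\end{equation}
where $\E_\infty$ averages over both $G_\infty$ and the walks. Letting $N\to\infty$ in Eq.~(\ref{fc}) and integrating over time gives $\E_\infty[m_o^3\vartheta]<\infty$. In particular $\kappa>0$.

\begin{theorem}\label{main}
There are constants $\kappa_3=\kappa$, $\kappa_4<0$, $\kappa_5,\dots$, depending only on $p,K,D_A,D_B,D_C$, such that every limit density satisfies
\begin{equation}
R(t)=\sum_{j=3}^J\kappa_j\rho(t)^j+O\big(\rho(t)^{J+1}\big)\qquad(t\to\infty)
\label{virial}
\end{equation}
for every $J\ge3$. In particular,
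\begin{align}
\rho(t)&=\frac1{\sqrt{2\kappa t}}-\frac{\kappa_4}{2\kappa^2t}+O(t^{-3/2}\ln t),\label{rho}\\
R(t)&=\frac1{\sqrt{8\kappa}\;t^{3/2}}-\frac{\kappa_4}{2\kappa^2t^2}+O(t^{-5/2}\ln t).\label{R}
\end{align}
For any two limit densities $\rho$ and $\tilde\rho$ there is a $t_0$ such that $\rho(t)-\tilde\rho(t+t_0)=O(t^{-J})$ for every $J$.
\end{theorem}

\begin{proof}
Errors in correlation functions are measured by $\limsup_N\|\cdot\|_q$, for every fixed $q$. All estimates are uniform for $a\ln^8t\le T\le b\ln^8t$, with arbitrary fixed $0<a<b$. Equations~(\ref{duh}), (\ref{fb}) and (\ref{fd}) give
\begin{equation}
F_t=\rho(t-2T)^k\,S_T1-\int_0^{2T}S_r\,QF_{t-r}\,dr+O(\delta(T)).
\label{closed}
\end{equation}
The initial state now enters the first term only through the density. This is the look-back idea of Ref.~\cite{BK}, in a form that can be iterated.

{\it Expansion at fixed $T$.} We show by induction on $J\ge0$ that, for all words,
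\begin{equation}
F_t=\sum_{j=k}^{k+J-1}\rho(t)^j\,\Phi_{j,T}+O^*(t^{-(k+J)/2}),
\label{ind}
\end{equation}
where $k$ is the length of the word. The functions $\Phi_{j,T}$ will be independent of $t$ and of the initial state, with norms $O(T^C)$. Each will be a finite sum of terms obtained from the constant $1$ by applying $S_r$, $Q_1$ and $Q_2$ and integrating over $r\in[0,2T]$ with polynomial weights independent of $N$.

For functions of this form the limit
\[
\kappa_j(T)=\lim_{N\to\infty}\Gamma(\Phi^{ABC}_{j,T})
\]
exists and is $O(T^C)$. Indeed, $\Gamma(\Phi)$ is a site average of an expectation over finitely many walks of bounded duration, with polynomial weights in $m$. By H\"older's inequality, truncating the weights and the numbers of jumps causes an error that is small uniformly in $N$. The truncated expectation depends only on $\langle d\rangle$ and on a neighborhood of fixed radius, so Lemma~\ref{net} applies.

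The case $J=0$ of Eq.~(\ref{ind}) is Lemma~\ref{upper}. Assume Eq.~(\ref{ind}) for some $J$. Applying $\Gamma$ gives
\begin{equation}
R(t)=\sum_{j=3}^{J+2}\kappa_j(T)\rho(t)^j+O^*(t^{-(J+3)/2}).
\label{RT}
\end{equation}
Insert this repeatedly into $\rho(t-r)=\rho(t)+\int_0^rR(t-v)\,dv$. Each substitution improves the error by a factor $O^*(1/t)$. After finitely many steps we obtain, for $0\le r\le2T$,
\begin{equation}
\rho(t-r)=\rho(t)+\sum_{j=3}^{J+2}b_j(r)\rho(t)^j+O^*(t^{-(J+3)/2}),
\label{shift}
\end{equation}
where $b_j$ is a polynomial in $r$ and the $\kappa_i(T)$.

The integral in Eq.~(\ref{closed}) contains only words of length $k+1$ and $k+2$. For these, Eq.~(\ref{ind}) has error $O^*(t^{-(k+J+1)/2})$. Substitute Eqs.~(\ref{ind}) and (\ref{shift}) into Eq.~(\ref{closed}), and discard the powers of $\rho(t)$ above $k+J$. The result is Eq.~(\ref{ind}) for $J+1$. The lower coefficients are reproduced, and $\Phi_{k+J,T}$ has the stated form. The first coefficients are
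\begin{equation}
\Phi_{k,T}=S_T1,\qquad \Phi_{k+1,T}=-\int_0^{2T}S_r\,Q_1S_T1\,dr .
\label{first}
\end{equation}

{\it Removal of $T$.} Let $T_i=i^8$. Equation~(\ref{RT}) holds with both $T_i$ and $T_{i+1}$ for $e^i\le t\le e^{3i}$. By Lemmas~\ref{upper} and \ref{lower}, for large $i$ the density passes through the whole interval $[e^{-i},2e^{-i}]$ during this time, and $t^{-1/2}\le Ce^{-i}$ while it does so. Hence, for every $J\ge3$,
\[
\Big|\sum_{j=3}^J\big(\kappa_j(T_{i+1})-\kappa_j(T_i)\big)e^{-ij}y^j\Big|\le Ci^Ce^{-i(J+1)}\qquad(1\le y\le2).
\]
All norms on polynomials of degree at most $J$ are equivalent, so each coefficient obeys the same bound. Summing over $i$ shows that $\kappa_j(T_i)$ has a limit $\kappa_j$, with
\[
|\kappa_j(T_i)-\kappa_j|\le Ci^Ce^{-i(J+1-j)}.
\]
Take $i=\lceil\ln t\rceil$ in Eq.~(\ref{RT}). We obtain $R=\sum_{j=3}^J\kappa_j\rho^j+O^*(t^{-(J+1)/2})$. This statement for $J+1$, together with Lemma~\ref{lower}, gives Eq.~(\ref{virial}).

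{\it The first two coefficients.} By Eq.~(\ref{first}), $\kappa_3(T)$ is given by Eq.~(\ref{kappa}) with $\vartheta$ counted up to time $T$. Thus $\kappa_3=\kappa$. The integrand defining $-\Phi_{4,T}^{ABC}$ is nonnegative. Keep only $r\le1$, the pair $AB$ in $Q_1$, and the event that no walk jumps up to time $r$. This gives
\[
-\kappa_4\ge c\,\E_\infty\big[m_o^4e^{-K(\vartheta+\vartheta')}\big]>0,
\]
where $\vartheta$ and $\vartheta'$ are the almost surely finite meeting durations of the two triples in the word $ABCC$.

{\it Time dependence.} Expand $dt/d\rho=-1/R$ by Eq.~(\ref{virial}) and integrate. For every $J$,
\[
t=t_*+\frac1{2\kappa\rho^2}-\frac{\kappa_4}{\kappa^2\rho}+\frac{\kappa\kappa_5-\kappa_4^2}{\kappa^3}\ln\rho+\sum_{j=1}^Jc_j\rho^j+O(\rho^{J+1}).
\]
The $c_j$ are determined by the coefficients in Eq.~(\ref{virial}), so only the constant $t_*$ depends on the limit density. Inversion gives Eq.~(\ref{rho}), and Eq.~(\ref{virial}) then gives Eq.~(\ref{R}). The inverse functions of two limit densities differ by a constant plus $O(\rho^J)$ for every $J$. Since $R$ is bounded, the last claim follows.
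\end{proof}

Theorem~\ref{main} takes $N\to\infty$ first. The next theorem follows a finite network until the last reaction, which occurs at a time $t_{\rm ext}$.

\begin{theorem}\label{finite}
Consider a typical sequence of networks. If $t\to\infty$ and $t/N^2\to0$, then
\[
\sqrt{2\kappa t}\,X_t\to1\ \text{ in mean square},\qquad \sqrt{8\kappa}\;t^{3/2}R_N(t)\to1 .
\]
Moreover, with independent exponential variables $E_j$ of mean one,
\begin{equation}
\frac{\kappa\,t_{\rm ext}}{N^2}\to\sum_{j=1}^\infty\frac{E_j}{j^3}\ \text{ in distribution},\qquad
\frac{\kappa\,\E t_{\rm ext}}{N^2}\to\zeta(3).
\end{equation}
\end{theorem}

\begin{proof}
Put $Z_t=\sqrt t\,X_t$ and $\hat\kappa=\Gamma(S_N1)$, where $S_N$ is the three-particle semigroup at time $N$. By Eq.~(\ref{fc}), $|\Gamma(S_T1)-\hat\kappa|\le\delta(T)+C/N$ for $T\le N$. Hence $\hat\kappa\to\kappa$.

{\it A closed equation.} We claim that for $C\le t\le N^3$ and every Lipschitz function $\psi$ with $|\psi(z)|+|\psi'(z)|\le(1+z)^3$,
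\begin{equation}
\E\big[\psi(Z_t)(\Lambda_t-\hat\kappa X_t^3)\big]=O(t^{-7/4}).
\label{closure}
\end{equation}
We have $\E\Lambda_t^2\le C$, and by Lemma~\ref{upper} all moments of $Z_t$ are $O^*(1)$. We may therefore replace $\psi(z)$ by $\psi(\min(z,t^{1/100}))$, with an error smaller than every power of $1/t$. As $11/6-3/100>7/4$, it suffices to prove the bound $O^*(t^{-11/6})$ when $|\psi|,|\psi'|\le1$.

Let $T=\ln^8t$, $s=t-2T$ and $W=\psi(\sqrt t\,X_s)$. Apply $\Gamma$ to Eq.~(\ref{duh}) for $F^W$. The integral is $O^*(t^{-2})$ by Lemma~\ref{upper}. Equations~(\ref{fb}) and (\ref{fd}) then give
\[
\E[W\Lambda_t]=\hat\kappa\,\E[WX_s^3]+O^*(t^{-2})+N^{-1}O^*(t^{-3/2}),
\]
and $N^{-1}\le t^{-1/3}$.

It remains to replace $X_s$ by $X_t$. Consider the free continuation from $s-T$, and let $\lambda_v$ be the conditional mean of $\tilde\Lambda_v$ given the history up to $s-T$. For $s\le v\le t$, Eq.~(\ref{flat}) and Lemma~\ref{upper} give $(\E\lambda_v^q)^{1/q}=O^*(t^{-3/2})$. Every reaction in $(s,t]$ is a ring in this continuation. The reacting triple is disjoint from every triple counted in $\Lambda_t$, and disjoint triples have conditionally independent paths and clocks. Therefore
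\begin{align*}
\E[(X_s-X_t)\Lambda_t]&\le\E\Big[\lambda_t\int_s^t\lambda_v\,dv\Big]=O^*(t^{-3}),\\
\E[X_s^j(X_s-X_t)]&\le\E\Big[X_{s-T}^j\int_s^t\lambda_v\,dv\Big]=O^*(t^{-(j+3)/2}).
\end{align*}
Since $|W-\psi(Z_t)|\le\sqrt t\,(X_s-X_t)$, the replacement costs $O^*(t^{-5/2})$. This proves Eq.~(\ref{closure}).

{\it The decay law.} With $Y_4=\E X_t^4$, the choice $\psi(z)=z^3$ and Jensen's inequality give $Y_4'\le-\E[X_t^3\Lambda_t]\le-\hat\kappa Y_4^{3/2}+Ct^{-3}$. A large multiple of $t^{-2}$ is a supersolution, so
\begin{equation}
\E Z_t^4\le C\qquad(t\le N^3).
\label{four}
\end{equation}
Put $z_*=(2\hat\kappa)^{-1/2}$ and $\epsilon=\sqrt t/N$. The process $Z_t$ has drift $Z_t/(2t)$ and jumps by $-\epsilon$ at rate $N\Lambda_t$. For $C\le t\le N^2$, Eqs.~(\ref{closure}) and (\ref{four}) give
\begin{align*}
\frac d{dt}\E(Z_t-z_*)^2
&=\frac1t\E[Z_t(Z_t-z_*)]+\sqrt t\,\E\big[\Lambda_t\big(\epsilon-2(Z_t-z_*)\big)\big]\\
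&=\frac{\hat\kappa}t\,\E\big[\epsilon Z_t^3-2Z_t(Z_t+z_*)(Z_t-z_*)^2\big]+O(t^{-5/4})
\le\frac{C}{N\sqrt t}+Ct^{-5/4}.
\end{align*}
Integrating from a large fixed time $t_1$, we find
\begin{equation}
\E(Z_t-z_*)^2\le\E(Z_{t_1}-z_*)^2+Ct_1^{-1/4}+C\sqrt t/N .
\label{ms}
\end{equation}
Pass to a subsequence that has a limit density. By Lemma~\ref{conc} and Theorem~\ref{main}, the first two terms on the right vanish when $N\to\infty$ and then $t_1\to\infty$. This proves the mean-square limit. Equation~(\ref{four}) then gives $\E Z_t^3\to(2\kappa)^{-3/2}$, and Eq.~(\ref{closure}) with $\psi=1$ gives the limit of $R_N$.

{\it Extinction.} Let $t=\theta N^2$, so that $Z_t=\sqrt\theta\,n_t$. In Eq.~(\ref{closure}) take for $\psi$ a multiple of the tent function that selects $n_t=j$. Locally uniformly in $\theta>0$,
\[
\frac d{d\theta}\Prob(n_t<j)=N^3\,\E[\one_{n_t=j}\Lambda_t]=\hat\kappa j^3\,\Prob(n_t=j)+O(N^{-1/2}).
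\]
Subsequential limits $f_j(\theta)$ of $\Prob(n_t<j)$ therefore exist and obey $f_j'=\kappa j^3(f_{j+1}-f_j)$. Equation~(\ref{ms}) gives $f_j(0+)=0$. Thus $f_j$ is the convolution of $f_{j+1}$ with the exponential density of rate $\kappa j^3$. Equation~(\ref{four}) gives $1-f_j(\theta)\le Cj^{-4}\theta^{-2}$, so $f_j\to1$ as $j\to\infty$. It follows that $f_1$ is the distribution function of $\sum_jE_j/(\kappa j^3)$.

Finally, $\Prob(t_{\rm ext}>t)\le N^4\E X_t^4$. This is at most $CN^4t^{-2}$ for $t\le N^3$, and by Lemma~\ref{upper} its integral over $t>N^3$ is $o(N^2)$. Dominated convergence gives the limit of the mean.
\end{proof}

We now compare with the simulations of Ref.~\cite{Kim}. The long-time exponent is indeed the same for all $p>0$. However, $-1/2$ is the exponent of the density, while that of the rate is $-3/2$. A rate proportional to $t^{-1/2}$ could in any case only be transient, because $\int_0^\infty R\,dt\le\rho(0)$. The dependence on $p$ lies in the amplitude. Since $d_o-4$ is Poisson with mean $4p$, Eq.~(\ref{kappa}) gives, for small $K$,
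\begin{equation}
\kappa=K\Big[1+\frac{3p}{4(1+p)^2}+\frac{p}{16(1+p)^3}\Big]-O(K^2).
\end{equation}
The bracket is the degree moment expected from heterogeneous mean-field theory~\cite{Cat,Bar}. It equals about $1.11$, $1.16$, $1.18$ and $1.19$ for $p=0.2$, $0.4$, $0.6$ and $0.8$. For slow reactions the decay is thus slightly faster than the homogeneous solution of Eq.~(\ref{rate}), and the four amplitudes differ by less than four percent. At larger $K$, the factor $e^{-K\vartheta}$ in Eq.~(\ref{kappa}) accounts exactly for the repeated encounters that mean-field theory omits.

In conclusion, any positive density of random links closes the hierarchy of the three-species process to all orders. The long-time kinetics is then governed by the single equation~(\ref{virial}), and since $\kappa_4\ne0$, the relative correction to the leading law is exactly of order $t^{-1/2}$. The proofs use only the properties in Lemma~\ref{net}. They therefore apply also to locally convergent sequences of bounded-degree expanders, with $G_\infty$ replaced by the local limit.

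Our estimates are for fixed $p>0$ and finite $K$, and the series in Eq.~(\ref{virial}) is asymptotic and is not claimed to converge. We have not treated the early-time exponent of Ref.~\cite{Kim}, or variants in which the intermediate pairs mentioned there remain bound. The crossover to the regular lattice as $p\to0$ and the extension to scale-free networks are left for future work.

\begin{thebibliography}{99}
\bibitem{OZ} A. A. Ovchinnikov and Ya. B. Zeldovich, Chem. Phys. {\bf 28}, 215 (1978).
\bibitem{TW} D. Toussaint and F. Wilczek, J. Chem. Phys. {\bf 78}, 2642 (1983).
\bibitem{BL} M. Bramson and J. L. Lebowitz, J. Stat. Phys. {\bf 62}, 297 (1991).
\bibitem{KR} K. Kang and S. Redner, Phys. Rev. A {\bf 32}, 435 (1985).
\bibitem{Yen} A. Yen, Z.-Y. Shi and R. Kopelman, Phys. Rev. E {\bf 57}, 2438 (1998).
\bibitem{KCK} K. Kim, K. H. Chang and Y. S. Kong, J. Phys. Soc. Jpn. {\bf 68}, 1450 (1999).
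\bibitem{GA} L. K. Gallos and P. Argyrakis, Phys. Rev. Lett. {\bf 92}, 138301 (2004).
\bibitem{Cat} M. Catanzaro, M. Bogu\~n\'a and R. Pastor-Satorras, Phys. Rev. E {\bf 71}, 056104 (2005).
\bibitem{Bar} A. Baronchelli, M. Catanzaro and R. Pastor-Satorras, Phys. Rev. E {\bf 78}, 016111 (2008).
\bibitem{Kim} K. Kim, K. H. Chang, M.-K. Yum, J. S. Choi and T. Odagaki, arXiv:cond-mat/0503674.
\bibitem{BK} J. van den Berg and H. Kesten, Ann. Probab. {\bf 28}, 303 (2000).
\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang, Ann. Probab. {\bf 50}, 1813 (2022); arXiv:2105.11585.
\bibitem{Oli} R. I. Oliveira, Ann. Probab. {\bf 41}, 3420 (2013).
\bibitem{HK} J. Haslegrave and P. Keevash, arXiv:2404.04149.
\bibitem{Bog} N. N. Bogoliubov, in {\it Studies in Statistical Mechanics}, Vol. I, edited by J. de Boer and G. E. Uhlenbeck (North-Holland, Amsterdam, 1962).
\bibitem{NW} M. E. J. Newman and D. J. Watts, Phys. Lett. A {\bf 263}, 341 (1999).
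\bibitem{KRS} M. Krivelevich, D. Reichman and W. Samotij, SIAM J. Discrete Math. {\bf 29}, 1654 (2015); arXiv:1307.4884.
\bibitem{RW} M. R\"ockner and F.-Y. Wang, J. Funct. Anal. {\bf 185}, 564 (2001).
\end{thebibliography}
\end{document}
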